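\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}
\newcommand{\lp}{\underline{P}}
\newcommand{\lE}{\underline{E}}
\newcommand{\uE}{\overline{E}}
\newcommand{\marg}{\mathrm{marg}}

\title{Independent Natural Extension for Infinite Spaces:\\ A Short Proof by Finite Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

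\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of De Bock's theorem that two coherent uncertainty models on arbitrary spaces have an independent natural extension, and that this extension factorises and is externally additive. The proof covers sets of desirable gambles and Williams-coherent conditional lower previsions, with arbitrary domains and arbitrary conditioning events. It rests on one lemma: a jointly desirable gamble can be averaged over finitely many values of one variable so as to yield a desirable gamble on the other, with weights that give non-positive expectation to any one prescribed non-desirable gamble. Coherence, independence and the harder half of factorisation are three direct applications of this lemma. We need no discretisation of the spaces, no product measures and no lower envelope theorem.
\end{abstract}

\noindent\textbf{Keywords:} independent natural extension; epistemic independence; infinite spaces; sets of desirable gambles; Williams-coherence; theorem of the alternative.

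\section{Introduction}

Two variables are epistemically independent when learning about either of them leaves our beliefs about the other as they were. Given an uncertainty model for each variable, one would like to have a least committal joint model that agrees with both and has this property. Such a model is called their independent natural extension. Its existence requires proof, because the two irrelevance assessments, one in each direction, might together force us to accept a loss or to revise a marginal.

On finite spaces, the theory was developed by \citet{CMZ} for lower previsions and by \citet{CM} for sets of desirable gambles. On infinite spaces, \citet{Vicig} treated lower probabilities, while \citet{MZ} showed that existence can fail for lower previsions under the coherence notion of \citet{Walley}. \citet{DB17,DB18} then proved that under the coherence notion of \citet{Williams}, the independent natural extension always exists, factorises and is externally additive.

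De Bock's proof, the only one that we know of at this level of generality, has three stages. For coherence, it makes the conditioning events disjoint, passes to finite partitions by taking suprema over their cells, and distinguishes two cases according to whether the discretised assessments are coherent. If they are, a separation lemma for finite spaces is applied to each variable and the resulting mass functions are multiplied. For independence, it enlarges one of the marginals and invokes the first stage for the enlarged model. For factorisation, it applies Williams's envelope theorem to both marginals and compares with the independent natural extension of two precise models.

Our contribution is to replace these three stages by a single statement, Lemma~\ref{lem:average}. The idea is that every gamble in the candidate joint model dominates a finite sum $\sum_k a_k(X_1)b_k(X_2)$ in which all the factors are desirable. However large the spaces are, some finitely supported probability $q$ gives positive expectation to each of the finitely many $b_k$. Averaging over $X_2$ turns the sum into $\sum_k q(b_k)a_k$, which is desirable. We can moreover make $q$ reject one non-desirable gamble of our choice, and this freedom yields independence and factorisation as well as coherence.

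The ingredients have precedents. Averaging with mass functions obtained by separation is the method of \citet[Lemma~2 and Proposition~15]{CM}, who also use the device of adjoining the negative of a non-desirable gamble (their Lemma~3). Their mass functions are positive everywhere, and their argument is confined to finite spaces. The result that we use instead, Lemma~\ref{lem:alt}, is a classical theorem of the alternative \citep{Ville,FGH}; we include its short proof. Cones generated by products of positive elements are familiar from ordered tensor products, and the fact that they are proper \citep{Wortel,vDdB} is a close relative of the coherence claim. In particular, \citet[Theorem~3.10]{vDdB} also reduces to the finitely many factors that occur in a given sum. What we add is Lemma~\ref{lem:average} and the derivation of De Bock's results from it.

Sections~\ref{sec:prelim}--\ref{sec:indep} set up the framework, which is that of \citet{DB18}. Section~\ref{sec:ine} presents the averaging lemma and the existence theorems, Section~\ref{sec:fact} treats factorisation and external additivity, and Section~\ref{sec:concl} concludes. All proofs are in the appendix. None of them relies on a cited result.

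\section{Preliminaries and Notation}\label{sec:prelim}

Let $\X$ be a non-empty set. We write $\G(\X)$ for the bounded real functions on $\X$, called \emph{gambles}, and order them pointwise. The set $\G_{>0}(\X)$ consists of the gambles $f\geq0$ with $f\neq0$, and $\ind{B}$ is the indicator of $B\subseteq\X$. For $\A\subseteq\G(\X)$, we let $\E(\A)$ be the set of all sums $\sum_{k=1}^n\lambda_kf_k$ with $n\geq1$, $\lambda_k>0$ and $f_k\in\A\cup\G_{>0}(\X)$.

Given a possibly empty family $\B$ of non-empty subsets of $\X$, we put $\B^+:=\B\cup\{\X\}$. A gamble is \emph{simple $\B$-measurable} if it is a finite sum $\sum_kc_k\ind{B_k}$ with $c_k\geq0$ and $B_k\in\B^+$. Uniform limits of such gambles are called \emph{$\B$-measurable}. If $\B$ contains all non-empty subsets of $\X$, then every gamble $g\geq0$ is $\B$-measurable, being the uniform limit of $\lfloor ng\rfloor/n$.

A \emph{finite average} on $\X$ is a map of the form $q(f)=\sum_{x\in S}w(x)f(x)$, where $S\subseteq\X$ is finite and the weights $w(x)\geq0$ sum to one. The following form of Ville's alternative is a special case of the theorem of \citet{FGH}.

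\begin{lemma}\label{lem:alt}
Let $b_1,\dots,b_n\in\G(\X)$, with $n\geq1$. Suppose that the only $\lambda\in\R^n_{\geq0}$ for which $\sum_k\lambda_kb_k\leq0$ is $\lambda=0$. Then there is a finite average $q$ on $\X$ such that $q(b_k)>0$ for all $k$.
\end{lemma}

\section{Modelling Uncertainty}\label{sec:models}

The first type of model lists the gambles that a subject strictly prefers to zero.

\begin{definition}
A set $\D\subseteq\G(\X)$ is a \emph{coherent set of desirable gambles} if
\begin{enumerate}[label=D\arabic*:,leftmargin=3.5em,itemsep=0pt]
\item $\G_{>0}(\X)\subseteq\D$;
\item $\lambda f\in\D$ whenever $f\in\D$ and $\lambda>0$;
\item $f+g\in\D$ whenever $f,g\in\D$;
\item $\D$ contains no gamble $f\leq0$.
\end{enumerate}
\end{definition}

We will use two immediate consequences throughout. First, by D1 and D3, a coherent set is \emph{upward closed}: $g\geq f\in\D$ implies $g\in\D$. Second, $\E(\A)$ always satisfies D1--D3 and is included in every coherent set that includes $\A$.

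The second type of model records buying prices. Let $\C(\X)$ be the set of pairs $(f,B)$ with $f\in\G(\X)$ and $\emptyset\neq B\subseteq\X$. A \emph{conditional lower prevision} $\lp$ assigns an extended real number $\lp(f\vert B)$ to each pair in some domain $\C\subseteq\C(\X)$, and $\lp(f)$ abbreviates $\lp(f\vert\X)$. Every coherent $\D$ induces one on $\C(\X)$:
\[
\lp_\D(f\vert B):=\sup\{\mu\in\R\colon[f-\mu]\ind{B}\in\D\}.
\]

\begin{definition}
A coherent set $\D$ \emph{represents} $\lp$ if $\lp_\D=\lp$ on the domain of $\lp$. We call $\lp$ \emph{coherent} if some coherent set represents it.
\end{definition}

This is the formulation of Williams-coherence in \citet{DB18}. For a coherent $\lp$ on $\C$, let
\[
\E(\lp):=\E\big(\{[f-\mu]\ind{B}\colon(f,B)\in\C,\ \mu<\lp(f\vert B)\}\big).
\]
The next lemma collects the standard facts that we need.

\begin{lemma}\label{lem:basic}
Let $\D$ be a coherent set of desirable gambles and $\lp$ a coherent conditional lower prevision.
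\begin{enumerate}[label=\emph{(\roman*)},itemsep=0pt]
\item $\lp_\D$ is real-valued, and $[f-\mu]\ind{B}\in\D$ whenever $\mu<\lp_\D(f\vert B)$.
\item For gambles $f,g$, for $\lambda\geq0$ and for $c\in\R$, we have $\vert\lp_\D(f)-\lp_\D(g)\vert\leq\sup\vert f-g\vert$ and $\lp_\D(\lambda f+c)=\lambda\lp_\D(f)+c$.
\item $\E(\lp)$ is the smallest coherent set that represents $\lp$.
\end{enumerate}
\end{lemma}

The \emph{natural extension} of $\lp$ is $\lE:=\lp_{\E(\lp)}$, and its conjugate is $\uE(f):=-\lE(-f)$.

\section{Epistemic Independence}\label{sec:indep}

From here on, $X_1$ and $X_2$ are variables with values in arbitrary non-empty sets $\X_1$ and $\X_2$, and $\{i,j\}=\{1,2\}$. Gambles and events on $\X_i$ are regarded as gambles and events on $\X_1\times\X_2$ in the usual way, so that $B_1\cap B_2$ stands for $B_1\times B_2$. We write $f(X_i)$ to stress that $f$ is a gamble on $\X_i$.

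For each $i$, we fix an arbitrary family $\B_i$ of non-empty subsets of $\X_i$. These are the events that are to be irrelevant to $X_j$. Taking all singletons gives \emph{atom-independence}, and taking all non-empty subsets gives \emph{event-independence}.

For a coherent set $\D$ on $\X_1\times\X_2$ and a non-empty $B_j\subseteq\X_j$, let
\[
\marg_i(\D\vert B_j):=\{f\in\G(\X_i)\colon f(X_i)\ind{B_j}(X_j)\in\D\}
\quad\text{and}\quad
\marg_i(\D):=\marg_i(\D\vert\X_j).
\]
These sets are coherent, because multiplication by $\ind{B_j}$ is linear, maps $\G_{>0}(\X_i)$ into $\G_{>0}(\X_1\times\X_2)$ and preserves non-positivity.

\begin{definition}
A coherent set $\D$ on $\X_1\times\X_2$ is \emph{epistemically independent} if $\marg_i(\D\vert B_j)=\marg_i(\D)$ for both choices of $i$ and all $B_j\in\B_j$.
\end{definition}

A domain $\C\subseteq\C(\X_1\times\X_2)$ is \emph{independent} if, for both choices of $i$, all $(f,B_i)\in\C(\X_i)$ and all $B_j\in\B_j$, it contains $(f,B_i)$ exactly when it contains $(f,B_i\cap B_j)$.

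\begin{definition}
A coherent conditional lower prevision $\lp$ on an independent domain $\C$ is \emph{epistemically independent} if $\lp(f\vert B_i\cap B_j)=\lp(f\vert B_i)$ for both choices of $i$, all $(f,B_i)\in\C(\X_i)\cap\C$ and all $B_j\in\B_j$.
\end{definition}

\section{The Independent Natural Extension}\label{sec:ine}

Let $\D_1$ and $\D_2$ be coherent sets of desirable gambles on $\X_1$ and $\X_2$.

\begin{definition}
An \emph{independent product} of $\D_1$ and $\D_2$ is a coherent, epistemically independent set $\D$ with $\marg_1(\D)=\D_1$ and $\marg_2(\D)=\D_2$. If there is a smallest one, it is called their \emph{independent natural extension}.
\end{definition}

Equivalently, a coherent set $\D$ is an independent product if and only if
\begin{equation}\label{eq:product}
\marg_i(\D\vert B_j)=\D_i\quad\text{for both choices of $i$ and all $B_j\in\B_j^+$.}
\end{equation}
The natural candidate for the smallest one is therefore $\D_1\otimes\D_2:=\E(\A_\otimes)$, where
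\[
\A_\otimes:=\{a(X_1)\ind{B_2}(X_2)\colon a\in\D_1,\,B_2\in\B_2^+\}\cup\{\ind{B_1}(X_1)b(X_2)\colon b\in\D_2,\,B_1\in\B_1^+\}.
\]

We come to the key lemma. For a gamble $F$ on $\X_1\times\X_2$ and a finite average $q$ on $\X_2$, we denote by $q(F)$ the gamble $x_1\mapsto q(F(x_1,\cdot))$ on $\X_1$.

\begin{lemma}[Averaging]\label{lem:average}
For every $F\in\D_1\otimes\D_2$ and every $u\in\G(\X_2)\setminus\D_2$, there is a finite average $q$ on $\X_2$ such that
\[
q(F)\in\D_1\quad\text{and}\quad q(u)\leq0.
\]
\end{lemma}

The average depends on $F$ and $u$, and it need not resemble the local model $\D_2$. For instance, the lemma applies even if $\D_2$ gives upper probability zero to every finite set.

Applying the lemma with $u=0$ shows that $\D_1\otimes\D_2$ is coherent. Applying it with $F=\ind{B_1}(X_1)u(X_2)$ shows that conditioning on $B_1$ makes no new gamble on $\X_2$ desirable. This gives the main theorem.

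\begin{theorem}[\citealp{DB18}]\label{thm:sdg}
The independent natural extension of $\D_1$ and $\D_2$ exists and is equal to $\D_1\otimes\D_2$.
\end{theorem}

Lemma~\ref{lem:alt} is the only convexity argument in the proof. Some such argument is to be expected, because Theorem~\ref{thm:sdg} contains the minimax theorem.

\begin{example}
Let $\X_1$ and $\X_2$ be finite, adopt atom-independence, and view $M\in\G(\X_1\times\X_2)$ as a matrix. Put $\D_1:=\E(\{M(\cdot,x_2)\colon x_2\in\X_2\})$ and $\D_2:=\E(\{-M(x_1,\cdot)\colon x_1\in\X_1\})$. If both sets were coherent, then $\D_1\otimes\D_2$ would contain
\[
\sum_{x_2}M(X_1,x_2)\ind{\{x_2\}}(X_2)+\sum_{x_1}\ind{\{x_1\}}(X_1)[-M(x_1,X_2)]=0,
\]
contrary to Theorem~\ref{thm:sdg}. So one of them violates D4: some convex combination of the columns of $M$ is non-positive, or some convex combination of its rows is non-negative. Applied to $M-t$, this says that no real $t$ lies strictly between the lower and the upper value of the matrix game $M$.\hfill$\lozenge$
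\end{example}

Next, let $\lp_1$ and $\lp_2$ be coherent conditional lower previsions on arbitrary domains $\C_1\subseteq\C(\X_1)$ and $\C_2\subseteq\C(\X_2)$, with natural extensions $\lE_1$ and $\lE_2$. Let $\C$ be any independent domain that includes $\C_1$ and $\C_2$.

\begin{definition}
An \emph{independent product} of $\lp_1$ and $\lp_2$ is a coherent, epistemically independent conditional lower prevision on $\C$ that agrees with $\lp_1$ on $\C_1$ and with $\lp_2$ on $\C_2$. If there is a pointwise smallest one, it is called their \emph{independent natural extension}.
\end{definition}

We write $\lp_1\otimes\lp_2$ for the conditional lower prevision on $\C(\X_1\times\X_2)$ that is induced by $\E(\lp_1)\otimes\E(\lp_2)$.

\begin{theorem}[\citealp{DB18}]\label{thm:lp}
The independent natural extension of $\lp_1$ and $\lp_2$ exists and is equal to the restriction of $\lp_1\otimes\lp_2$ to $\C$.
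\end{theorem}

\section{Factorisation and External Additivity}\label{sec:fact}

A third application of Lemma~\ref{lem:average}, with $u=h-\nu$ for a price $\nu$ just above $\lE_j(h)$, gives the inequality `$\leq$' in the next result. The reverse inequality can be read off from the definition of $\A_\otimes$.

\begin{theorem}[\citealp{DB18}]\label{thm:fact}
Let $f\in\G(\X_i)$ and $h\in\G(\X_j)$, and let $g\geq0$ be a $\B_i$-measurable gamble on $\X_i$. Then
\[
(\lp_1\otimes\lp_2)(f+gh)=\lE_i\big(f+g\,\lE_j(h)\big).
\]
\end{theorem}

\begin{corollary}[Factorisation and external additivity]\label{cor}
For $f$, $g$ and $h$ as in Theorem~\ref{thm:fact},
\[
(\lp_1\otimes\lp_2)(gh)=
\begin{cases}
\lE_i(g)\lE_j(h)&\text{if }\lE_j(h)\geq0,\\
\uE_i(g)\lE_j(h)&\text{if }\lE_j(h)\leq0,
\end{cases}
\qquad
(\lp_1\otimes\lp_2)(f+h)=\lE_i(f)+\lE_j(h).
\]
\end{corollary}

Under event-independence, the measurability condition holds for every gamble $g\geq0$. For other choices of $\B_i$, the proof shows that it is needed only for the inequality `$\geq$'.

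\section{Conclusions and Future Work}\label{sec:concl}

The existence and factorisation of the independent natural extension do not depend on the size of the spaces, and the proof explains why. A jointly desirable gamble is built from finitely many local assessments, so one can work in a Euclidean space with a coordinate for each assessment. The conditioning events enter the averaging lemma only through the fact that their indicators are desirable, which is why they never have to be made disjoint.

The proofs of Lemmas~\ref{lem:alt} and~\ref{lem:average} make no use of the boundedness of gambles. They may therefore be a useful starting point for the extension to unbounded functions that \citet{DB18} asks for. Theorem~\ref{thm:fact} would need more care, because its proof uses continuity under uniform convergence.

\appendix

\section{Proofs}

\subsection{Proofs for Sections~\ref{sec:prelim} and~\ref{sec:models}}

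Both results in this part are known. The first proof is the usual nearest point argument.

\begin{proof}[Proof of Lemma~\ref{lem:alt}]
Let $K\subseteq\R^n$ be the convex cone generated by the vectors $v(x):=(b_1(x),\dots,b_n(x))$, $x\in\X$, and the negative unit vectors $-e_1,\dots,-e_n$. Let $z$ be a point of its closure $\overline K$ nearest to $\mathbf 1:=(1,\dots,1)$, and put $\lambda:=\mathbf 1-z$.

For $c\in K$ and $t>0$ we have $z+tc\in\overline K$, so $\Vert\lambda-tc\Vert^2\geq\Vert\lambda\Vert^2$. Expanding, dividing by $t$ and letting $t\downarrow0$ gives $\lambda\cdot c\leq0$. The choices $c=-e_k$ and $c=v(x)$ show that $\lambda\geq0$ and $\sum_k\lambda_kb_k\leq0$. Hence $\lambda=0$, that is, $\mathbf 1\in\overline K$.

Some element of $K$ therefore has only positive coordinates. Dropping its terms $-e_k$ leaves a finite sum $\sum_xw(x)v(x)$, with $w\geq0$, whose coordinates are still positive. Normalising the weights $w$ gives $q$.
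\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) By D1 and D4, $\inf f\leq\lp_\D(f\vert B)\leq\sup f$. The second claim holds because $\D$ is upward closed.

(ii) Let $\epsilon:=\sup\vert f-g\vert$. If $f-\mu\in\D$, then $g-(\mu-\epsilon)\in\D$ by upward closure. So $\lp_\D(g)\geq\lp_\D(f)-\epsilon$, and symmetrically. The identity follows from D2 if $\lambda>0$, and from the bounds just given in (i) if $\lambda=0$.

(iii) Let $\D'$ be any coherent set that represents $\lp$. By (i), $\E(\lp)\subseteq\D'$. So $\E(\lp)$ inherits D4 and is coherent, and $\lp\leq\lp_{\E(\lp)}\leq\lp_{\D'}=\lp$ on the domain of $\lp$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:ine}}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Indicators of non-empty events are desirable, so each element of $\A_\otimes$ is a product $a(X_1)b(X_2)$ with $a\in\D_1$ and $b\in\D_2$. Each $G\in\G_{>0}(\X_1\times\X_2)$ dominates such a product, namely $G(x_1,x_2)\ind{\{x_1\}}\ind{\{x_2\}}$ for any point with $G(x_1,x_2)>0$. Hence
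\begin{equation}\label{eq:dominate}
F\geq\sum_{k=1}^na_k(X_1)b_k(X_2)\quad\text{for some $n\geq1$, $a_k\in\D_1$ and $b_k\in\D_2$.}
\end{equation}

We may assume that $u\neq0$, since a $q$ that works for $u=-1$ also works for $u=0$. By D1, $u$ then takes a negative value. We check that $-u,b_1,\dots,b_n$ satisfy the hypothesis of Lemma~\ref{lem:alt}. Suppose that $\sum_{k=1}^n\lambda_kb_k\leq\lambda_0u$ with $\lambda_0,\dots,\lambda_n\geq0$. If one of $\lambda_1,\dots,\lambda_n$ were positive, the left-hand side would belong to $\D_2$, and so would $\lambda_0u$. This is impossible, because neither $0$ nor $u$ belongs to $\D_2$. So $\lambda_1=\dots=\lambda_n=0$, and then $\lambda_0u\geq0$ forces $\lambda_0=0$.

Lemma~\ref{lem:alt} now provides a finite average $q$ with $q(u)<0$ and $q(b_k)>0$ for all $k$. Applying it to~\eqref{eq:dominate} gives $q(F)\geq\sum_kq(b_k)a_k\in\D_1$, so $q(F)\in\D_1$.
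\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdg}]
The set $\D:=\D_1\otimes\D_2$ satisfies D1--D3 by construction. If it contained some $F\leq0$, Lemma~\ref{lem:average} with $u=0$ would put the non-positive gamble $q(F)$ in $\D_1$. So $\D$ is coherent.

Let $B_1\in\B_1^+$. By construction, $\D_2\subseteq\marg_2(\D\vert B_1)$. If $F:=\ind{B_1}(X_1)u(X_2)$ belonged to $\D$ for some $u\notin\D_2$, Lemma~\ref{lem:average} would put the non-positive gamble $q(F)=q(u)\ind{B_1}$ in $\D_1$. So $\marg_2(\D\vert B_1)=\D_2$. By symmetry,~\eqref{eq:product} holds and $\D$ is an independent product.

Finally, by~\eqref{eq:product}, every independent product includes $\A_\otimes$ and hence $\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $\D_i:=\E(\lp_i)$, which is coherent by Lemma~\ref{lem:basic}(iii), and let $\D:=\D_1\otimes\D_2$. For every coherent set $\D'$ on $\X_1\times\X_2$, the identity $\ind{B_i\cap B_j}=\ind{B_i}\ind{B_j}$ gives
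\begin{equation}\label{eq:cond}
\lp_{\D'}(f\vert B_i\cap B_j)=\lp_{\marg_i(\D'\vert B_j)}(f\vert B_i)\quad\text{for all $(f,B_i)\in\C(\X_i)$ and $B_j\in\B_j^+$.}
\end{equation}
For $\D'=\D$, Theorem~\ref{thm:sdg} shows that the right-hand side equals $\lE_i(f\vert B_i)$. This value does not depend on $B_j$, and it equals $\lp_i(f\vert B_i)$ on $\C_i$. So the restriction of $\lp_\D=\lp_1\otimes\lp_2$ to $\C$ is an independent product.

Now let $\lp$ be any independent product, and let $\D'$ represent it. For $(f,B_i)\in\C_i$ and $B_j\in\B_j^+$, the pair $(f,B_i\cap B_j)$ belongs to $\C$, and the left-hand side of~\eqref{eq:cond} equals $\lp(f\vert B_i\cap B_j)=\lp_i(f\vert B_i)$. So the coherent set $\marg_i(\D'\vert B_j)$ represents $\lp_i$, and it includes $\D_i$ by Lemma~\ref{lem:basic}(iii). This means that $\A_\otimes\subseteq\D'$. Hence $\D\subseteq\D'$, and $\lp_\D\leq\lp_{\D'}=\lp$ on $\C$.
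\end{proof}

\subsection{Proofs for Section~\ref{sec:fact}}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
By symmetry, take $i=1$ and $j=2$. Let $\D_1:=\E(\lp_1)$, $\D_2:=\E(\lp_2)$ and $\D:=\D_1\otimes\D_2$. The limits below are justified by Lemma~\ref{lem:basic}(ii).

For the inequality `$\leq$', fix $\nu>\lE_2(h)$, so that $u:=h-\nu\notin\D_2$. If $F:=f+gh-\mu\in\D$, Lemma~\ref{lem:average} provides a $q$ with $q(h)\leq\nu$ and $q(F)\in\D_1$. Since $g\geq0$,
\[
f+g\nu-\mu\geq f+g\,q(h)-\mu=q(F)\in\D_1,
\]
so $\mu\leq\lE_1(f+g\nu)$. Take the supremum over $\mu$ and let $\nu\downarrow\lE_2(h)$.

For the inequality `$\geq$', note that both sides are continuous in $g$ under uniform convergence. We may therefore assume that $g=\sum_kc_k\ind{B_k}$, with $c_k\geq0$ and $B_k\in\B_1^+$. Fix $\nu<\lE_2(h)$ and $\mu<\lE_1(f+g\nu)$. By Lemma~\ref{lem:basic}(i), $h-\nu\in\D_2$ and $f+g\nu-\mu\in\D_1$. Therefore
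\[
f+gh-\mu=(f+g\nu-\mu)+\sum_kc_k\ind{B_k}(h-\nu)\in\D,
\]
so $\lp_\D(f+gh)\geq\mu$. Take the supremum over $\mu$ and let $\nu\uparrow\lE_2(h)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $f=0$, respectively $g=1$, in Theorem~\ref{thm:fact}, and apply the identity in Lemma~\ref{lem:basic}(ii). If $\lE_j(h)\leq0$, write $g\,\lE_j(h)=\vert\lE_j(h)\vert(-g)$ in the first case.
\end{proof}

\end{document}
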